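\documentclass[11pt,leqno]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}

\def\rr{\mathbb{R}}
\def\rn{\mathbb{R}^{n}}
\def\zz{\mathbb{Z}}
\def\cf{\mathcal{F}}
\def\cq{\mathcal{Q}}
\def\cs{\mathcal{S}}
\def\fz{\infty}
\def\ls{\lesssim}
\def\wz{\widetilde}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title{\bf\Large A Short Proof of the Characterization of Pointwise Multipliers
for $B^{0,b}_{1,\infty}(\mathbb{R}^n)$ and $B^{0,b}_{\infty,\infty}(\mathbb{R}^n)$
\footnotetext{2020 {\it Mathematics Subject Classification}.
Primary 46E35; Secondary 42B35.
\endgraf {\it Key words and phrases.} pointwise multiplier, Besov space,
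logarithmic smoothness, commutator, random signs.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13cm}
{\small\textbf{Abstract}\quad
In this article, we give a short and self-contained proof of the theorems of
Z.~Li, Sickel, Yang, and Yuan which describe, for every $b\in\mathbb{R}$, the
pointwise multipliers of $B^{0,b}_{1,\infty}(\mathbb{R}^n)$ and of
$B^{0,b}_{\infty,\infty}(\mathbb{R}^n)$, with equivalence of norms.
The same argument yields their sufficient conditions and their necessary
conditions for $p\in(1,\infty)$. One elementary commutator inequality drives
both implications and also shows that the product exists. An average over signs
replaces the delicate auxiliary functions of the original proof.}
\end{minipage}
\end{center}

\section{Introduction}

Which functions can multiply every element of a given function space without
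leaving it? For spaces of Sobolev and Besov type, the standard references on this
question are the books of Maz'ya and Shaposhnikova \cite{MS09} and of Runst and
Sickel \cite{RS96}. At smoothness zero, Koch and Sickel \cite{KS02} determined
the multipliers of $B^0_{\fz,1}(\rn)$ and of $B^0_{\fz,\fz}(\rn)$. The space
$B^s_{1,\fz}(\rn)$ was treated by Netrusov \cite{Ne92} for $s\in(0,n)$, and by
Y.~Li, Sickel, Yang, and Yuan \cite{LSYY24} for all $s\neq0$.

The present article concerns the spaces $B^{0,b}_{p,\fz}(\rn)$, whose smoothness
is purely logarithmic. Z.~Li, Sickel, Yang, and Yuan \cite{LSYY22} characterized
their multipliers for $p\in\{1,\fz\}$ and all $b\in\rr$. For $p\in(1,\fz)$ they
obtained sufficient conditions and, separately, necessary ones. We know of no
other proof covering this range. Their proof of the sufficiency estimates three
paraproducts, using a criterion for series with dyadic spectra and the Peetre
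maximal function. Their proof of the necessity
\cite[Theorems 4.7--4.9 and Lemmas 4.10 and 4.11]{LSYY22} is considerably longer.
It builds several families of auxiliary functions and controls their
cancellation and their leakage into other frequencies.

We reprove these results in full, using three observations. Below, $S_k$ is the
$k$th Littlewood--Paley operator.
\begin{itemize}
\item If $f$ is bounded and $u$ has frequencies at most $2^j$, then $S_k(fu)$ and
$uS_kf$ differ by a relative error $O(2^{j-k})$. These errors are summable against
a logarithmic weight. The comparison works in both directions, so it serves for
the sufficiency and the necessity alike, and no paraproducts are needed.
\item There is a Schwartz function whose dyadic dilates are each fixed by one
$S_k$ and annihilated by all the others. The Besov norm of a sum of such dilates
can be read off exactly.
\item On average over signs, a sum is at least as large as its largest term, and
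a geometrically growing sum is comparable to its largest term. Hence cancellation
between different scales never has to be analyzed.
\end{itemize}
Beyond elementary facts on convolutions, we use only the Banach--Steinhaus and
closed graph theorems and the completeness of Besov spaces. In particular, we
prove that multipliers are bounded functions and that the product exists.

The theorems are those of \cite{LSYY22}, and the ingredients have precedents.
Lemma \ref{lem-comm} is a standard commutator estimate (compare
\cite[Lemma 2.97]{BCD11}), and a special case of it occurs inside the proof of
\cite[Theorem 4.7]{LSYY22}. Lemma \ref{lem-local} is implicit in
\cite[Lemmas 4.2 and 4.3]{LSYY22}. Duality is a customary tool for multipliers
(see \cite{RS96,LSYY22,LSYY24}), and averaging over signs is classical. Testing
on modulated functions, as in Lemma \ref{lem-basic}, is in the spirit of Frazier
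and Jawerth \cite[Remark 13.2]{FJ90}; see also \cite[Lemma 3.1]{LSYY22}. Finally,
the shapes of our test functions, a sum of norming functions and a sum with one
bump at each scale, are taken from \cite[Subsection 4.2]{LSYY22}, which in turn
draws on \cite{KS02}. Our contribution is the way these are chosen and combined.

Section \ref{s2} fixes the notation and proves four short lemmas. The theorems
are stated in Section \ref{s3} and proved in Section \ref{s4}.

\section{Preliminaries}\label{s2}

\subsection{Notation}

Throughout, $p\in[1,\fz]$ and $b\in\rr$. The indices $j,k,m,N$ range over
$\zz_+:=\{0,1,\ldots\}$. We write $\|\cdot\|_r$ for the norm of $L^r(\rn)$,
$r'$ for the conjugate index of $r\in[1,\fz]$, and $\langle\cdot,\cdot\rangle$ for
the bilinear pairing of $\cs'(\rn)$ with $\cs(\rn)$. The Schwartz functions with
compactly supported Fourier transform form the space $\cs_{\rm c}(\rn)$. The
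constants in $\ls$ and $\sim$ depend only on $n$, $p$, $b$, and the auxiliary
functions $\phi_0$ and $\Psi$ fixed below.

Let $\cq_k$ be the set of cubes $P=2^{-k}(\nu+[0,1)^n)$ with $\nu\in\zz^n$, and
let $x_P:=2^{-k}\nu$. With $\fint_P$ denoting the mean over $P$, we put
$$
[v]_{r,k}:=\sup_{P\in\cq_k}\left(\fint_P|v|^r\right)^{1/r}
\quad\text{if } r\in[1,\fz),\qquad [v]_{\fz,k}:=\|v\|_\fz .
$$

Let $w_k:=(1+k)^b$. Since $w_j/w_k\le(1+|j-k|)^{|b|}$, for each fixed
$t\in[1,\fz)$ we have
\begin{equation}\label{eq-w}
\sup_{j}\sum_{k=0}^\fz 2^{-|j-k|}\left(\frac{w_j}{w_k}\right)^t<\fz .
\end{equation}
The case $t=1$ implies $w_k\sim w_{k+1}$ and $\sum_k2^{-k}w_k^{-1}<\fz$. By
dominated convergence, it also implies $2^{-N}\sum_{k\le N}w_k^{-1}\to0$ as
$N\to\fz$.

\subsection{Besov Spaces and Three Elementary Lemmas}

Fix a radial $\phi_0\in\cs(\rn)$ with values in $[0,1]$ which equals $1$ for
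$|\xi|\le1$ and $0$ for $|\xi|\ge3/2$. For $k\ge1$, let
$\phi_k(\xi):=\phi_0(2^{-k}\xi)-\phi_0(2^{-k+1}\xi)$. Define
$$
S_ku:=\cf^{-1}(\phi_k\cf u)=\varphi_k\ast u,\qquad
S^Nu:=\sum_{k=0}^NS_ku,\qquad S_{-1}:=0 .
$$
The kernels of $S_k$ and of $S^k$ are $L^1$-normalized dilates, at scale $2^{-k}$,
of the even Schwartz functions $\varphi_0$ and $\varphi_1$. Thus these operators
are symmetric for the bilinear pairing and, for any $r\in[1,\fz]$,
\begin{equation}\label{eq-S}
\|S_ku\|_r\ls\|u\|_r,\qquad \|\nabla S_ku\|_r\ls2^k\|u\|_r,\qquad
S_kS_m=0\ \text{ if } |k-m|\ge2 .
\end{equation}

\begin{definition}
The space $X:=B^{0,b}_{p,\fz}(\rn)$ consists of those $g\in\cs'(\rn)$ for which
$\|g\|_X:=\sup_kw_k\|S_kg\|_p$ is finite.
\end{definition}

As is well known, $X$ is a Banach space continuously embedded in $\cs'(\rn)$; see
\cite[Section 2.3.3]{Tr83} and \cite{FL06}.

\begin{lemma}\label{lem-comm}
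Let $r\in[1,\fz]$ and $f\in L^\fz(\rn)$, and let $u\in C^1(\rn)$ satisfy
$u,|\nabla u|\in L^r(\rn)$. Then
$$
\|S_k(fu)-uS_kf\|_r\ls2^{-k}\|f\|_\fz\|\nabla u\|_r ,
$$
and the same inequality holds with $S^k$ in place of $S_k$.
\end{lemma}

\begin{proof}
If $K$ is the kernel of either operator, the difference at $x$ equals
$$
\int_{\rn}K(y)f(x-y)\,[u(x-y)-u(x)]\,dy .
$$
Apply the Minkowski inequality together with
$\|u(\cdot-y)-u\|_r\le|y|\,\|\nabla u\|_r$ and $\int|y||K(y)|\,dy\ls2^{-k}$.
\end{proof}

\begin{lemma}\label{lem-local}
Let $r\in[1,\fz]$. If $v$ is measurable and $h\in L^r(\rn)$, then
$\|vS_kh\|_r\ls[v]_{r,k}\|h\|_r$.
\end{lemma}

\begin{proof}
For $r=\fz$, use \eqref{eq-S}. For $r<\fz$, the H\"older inequality gives
$|S_kh|^r\ls|\varphi_k|\ast|h|^r$. Hence
\begin{align*}
\|vS_kh\|_r^r&\ls\|h\|_r^r\sup_{y}\int_{\rn}|v(x)|^r|\varphi_k(x-y)|\,dx\\
&\le\|h\|_r^r\,[v]_{r,k}^r\sup_y\sum_{P\in\cq_k}|P|\sup_{x\in P}|\varphi_k(x-y)| .
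\end{align*}
The last sum is uniformly bounded because
$|\varphi_k(x)|\ls2^{kn}(1+2^k|x|)^{-n-1}$.
\end{proof}

\begin{lemma}\label{lem-psi}
There is a $\Psi\in\cs_{\rm c}(\rn)$ with $|\Psi|\ge1$ on $[0,1]^n$ such that the
functions $\Psi_{k,y}(x):=\Psi(2^k(x-y))$, where $y\in\rn$, satisfy
$$
S_k\Psi_{k,y}=\Psi_{k,y}\quad\text{and}\quad S_m\Psi_{k,y}=0\ \text{ for } m\ne k .
$$
The same identities hold for their complex conjugates.
\end{lemma}

\begin{proof}
Take $\eta\in\cs_{\rm c}(\rn)$ with $\eta(0)=2$, and let
$\Psi(x):=e^{7ix_1/8}\eta(\delta x)$. For small $\delta>0$, we have $|\Psi|\ge1$ on
$[0,1]^n$, and $\cf\Psi$ is supported in $\{3/4\le|\xi|\le1\}$. It remains to note
that $\phi_k=1$ on $\{\frac34 2^k\le|\xi|\le2^k\}$, while every other $\phi_m$
vanishes there.
\end{proof}

\subsection{The Multiplier Space $M(B^{0,b}_{p,\infty}(\mathbb{R}^n))$}

We adopt the definitions of \cite{LSYY22}.

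\begin{definition}
The product of $f,g\in\cs'(\rn)$ is $fg:=\lim_{N\to\fz}(S^Nf)(S^Ng)$, provided
that this limit exists in $\cs'(\rn)$. We call $f\in\cs'(\rn)$ a \emph{pointwise
multiplier} of $X$, and write $f\in M(X)$, if $fg$ exists and lies in $X$ for
every $g\in X$. In this case,
$$
\|f\|_{M(X)}:=\sup\{\|fg\|_X:\ \|g\|_X\le1\}.
$$
\end{definition}

If $g\in\cs_{\rm c}(\rn)$, then $S^Ng=g$ for large $N$. So $fg$ is then the usual
product of a tempered distribution and a Schwartz function. All our test
functions $g$ are of this kind.

\begin{lemma}\label{lem-basic}
If $f\in M(X)$, then $f\in L^\fz(\rn)$ and $\|f\|_\fz\ls\|f\|_{M(X)}<\fz$.
\end{lemma}

\begin{proof}
For $u\in\cs(\rn)$, the functionals
$g\mapsto\langle(S^Nf)(S^Ng),u\rangle=\langle g,S^N(uS^Nf)\rangle$ are continuous
on $X$. By the Banach--Steinhaus theorem, so is their limit
$g\mapsto\langle fg,u\rangle$. Thus $g\mapsto fg$ has closed graph in $X\times X$,
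and $\|f\|_{M(X)}<\fz$.

Now let $g:=\Psi_{j,y}$. By Lemma \ref{lem-psi}, $S_j\overline g=\overline g$ and
$\|g\|_X=w_j\|g\|_p$. Therefore
$$
\left|\langle f,|g|^2\rangle\right|=\left|\langle S_j(fg),\overline g\rangle\right|
\le\|f\|_{M(X)}\|g\|_p\|g\|_{p'}\sim2^{-jn}\|f\|_{M(X)} .
$$
Since $y$ is arbitrary, the mollifications $f\ast[2^{jn}|\Psi(-2^j\cdot)|^2]$ are
uniformly bounded by a constant times $\|f\|_{M(X)}$. They converge in $\cs'(\rn)$
to $\|\Psi\|_2^2\,f$, which proves the lemma.
\end{proof}

\section{Pointwise Multiplier Space of $B^{0,b}_{p,\infty}(\mathbb{R}^n)$}\label{s3}

In this section, we state the results, which are Theorems 3.3, 3.14, and 3.24 of
\cite{LSYY22}. For $f\in L^\fz(\rn)$, let
\begin{align*}
\|f\|^{(p)}_{2,b}&:=\sup_{j}\sum_{k=j}^\fz\frac{w_j}{w_k}[S_kf]_{p',j}
&&\text{if } p\in[1,\fz),\\
\|f\|^{(\fz)}_{2,b}&:=\sup_{j}\sup_{P\in\cq_j}\fint_P\sum_{k=j}^\fz
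\frac{w_j}{w_k}|S_kf|,\\
\|f\|^{(p)}_{3,b}&:=\sup_{j\ge2}\sum_{k=0}^{j-2}\frac{w_j}{w_k}[S_jf]_{p,k}
&&\text{if } p\in[1,\fz].
\end{align*}

\subsection{The Case $p=1$}

\begin{theorem}\label{thm-1}
Let $b\in\rr$ and $f\in\cs'(\rn)$. Then $f\in M(B^{0,b}_{1,\fz}(\rn))$ exactly when
$f\in L^\fz(\rn)$ and both
$$
\|f\|^{(1)}_{2,b}=\sup_j\sum_{k=j}^\fz\left(\frac{1+j}{1+k}\right)^b\|S_kf\|_\fz
$$
and
$$
\|f\|^{(1)}_{3,b}=\sup_{j\ge2}\sum_{k=0}^{j-2}\left(\frac{1+j}{1+k}\right)^b
\sup_{P\in\cq_k}\fint_P|S_jf|
$$
are finite. Moreover,
$\|f\|_{M(B^{0,b}_{1,\fz}(\rn))}\sim\|f\|_\fz+\|f\|^{(1)}_{2,b}+\|f\|^{(1)}_{3,b}$.
\end{theorem}

\subsection{The Case $p=\infty$}

\begin{theorem}\label{thm-infty}
Let $b\in\rr$ and $f\in\cs'(\rn)$. Then $f\in M(B^{0,b}_{\fz,\fz}(\rn))$ exactly
when $f\in L^\fz(\rn)$ and both $\|f\|^{(\fz)}_{2,b}$ and $\|f\|^{(\fz)}_{3,b}$ are
finite. Moreover,
$\|f\|_{M(B^{0,b}_{\fz,\fz}(\rn))}\sim\|f\|_\fz+\|f\|^{(\fz)}_{2,b}
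+\|f\|^{(\fz)}_{3,b}$, and
\begin{equation}\label{eq-explicit}
\|f\|^{(\fz)}_{3,b}\sim
\begin{cases}
\ \sup_{j\ge2}(1+j)^b\|S_jf\|_\fz&\text{if } b>1,\\
\ \sup_{j\ge2}(1+j)\ln(1+j)\|S_jf\|_\fz&\text{if } b=1,\\
\ \sup_{j\ge2}(1+j)\|S_jf\|_\fz&\text{if } b<1.
\end{cases}
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LSYY22}, the right-hand side of \eqref{eq-explicit} is taken as the
definition of $\|f\|^{(\fz)}_{3,b}$, with the logarithm misprinted as $\ln t$.
The case $b=0$ of Theorem \ref{thm-infty} is \cite[Theorem 4]{KS02}.
\end{remark}

\subsection{The Case $p\in(1,\infty)$}

Here the necessary conditions involve two smaller quantities:
\begin{align*}
\wz{\|f\|}^{(p)}_{2,b}&:=\sup_j\sup_{P\in\cq_j}\sum_{k=j}^\fz\frac{w_j}{w_k}
\left(\fint_P|S_kf|^{p'}\right)^{1/p'}&&\text{if } p\in(1,\fz],\\
\wz{\|f\|}^{(p)}_{3,b}&:=\sup_{j\ge2}\left\{\sum_{k=0}^{j-2}
\left(\frac{w_j}{w_k}[S_jf]_{p,k}\right)^p\right\}^{1/p}&&\text{if } p\in[1,\fz).
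\end{align*}
At the endpoints, they agree with the previous ones:
\begin{equation}\label{eq-end}
\wz{\|f\|}^{(\fz)}_{2,b}=\|f\|^{(\fz)}_{2,b}\qquad\text{and}\qquad
\wz{\|f\|}^{(1)}_{3,b}=\|f\|^{(1)}_{3,b}.
\end{equation}

\begin{theorem}\label{thm-p}
Let $p\in(1,\fz)$, $b\in\rr$, and $X=B^{0,b}_{p,\fz}(\rn)$.
\begin{enumerate}
\item[\rm(i)] If $f\in L^\fz(\rn)$ and $\|f\|^{(p)}_{2,b}+\|f\|^{(p)}_{3,b}<\fz$,
then $f\in M(X)$ and
$$\|f\|_{M(X)}\ls\|f\|_\fz+\|f\|^{(p)}_{2,b}+\|f\|^{(p)}_{3,b}.$$
\item[\rm(ii)] If $f\in M(X)$, then
$\|f\|_\fz+\wz{\|f\|}^{(p)}_{2,b}+\wz{\|f\|}^{(p)}_{3,b}\ls\|f\|_{M(X)}$.
\end{enumerate}
\end{theorem}

As in \cite{LSYY22}, a gap remains between (i) and (ii); we do not close it.

\section{Proofs of Main Results in Section \ref{s3}}\label{s4}

We treat all $p\in[1,\fz]$ together. For $v\in L^{p'}(\rn)$, we abbreviate
$$
\|v\|_Y:=\sum_{k=0}^\fz w_k^{-1}\|S_kv\|_{p'}\in[0,\fz].
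$$
This is the norm of $B^{0,-b}_{p',1}(\rn)$. The only duality we need is the
converse of the H\"older inequality: for any $r\in[1,\fz]$, the $L^r$ norm of a
continuous function $v$ is the supremum of $|\int vh|$ over all
$h\in C^\fz_{\rm c}(\rn)$ with $\|h\|_{r'}\le1$.

\subsection{Sufficient Conditions}

\begin{proposition}\label{prop-suff}
Let $p\in[1,\fz]$ and $f\in L^\fz(\rn)$. If
$A:=\|f\|_\fz+\|f\|^{(p)}_{2,b}+\|f\|^{(p)}_{3,b}$ is finite, then $f\in M(X)$ and
$\|f\|_{M(X)}\ls A$.
\end{proposition}

\begin{proof}
\textbf{Step 1.} We claim that, for any $j$ and any $u\in\cs(\rn)$,
\begin{equation}\label{eq-key}
w_j\|fS_ju\|_Y\ls A\|u\|_{p'} .
\end{equation}
We may assume $\|u\|_{p'}=1$. For $k\ge j$, Lemma \ref{lem-comm} and \eqref{eq-S}
give
$$
\|S_k(fS_ju)\|_{p'}\ls\|(S_kf)S_ju\|_{p'}+2^{j-k}\|f\|_\fz .
$$
For $k<j$ and $\|h\|_p\le1$, we transpose the operators and use Lemmas
\ref{lem-comm} and \ref{lem-local}:
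\begin{align*}
\left|\int h\,S_k(fS_ju)\right|=\left|\int u\,S_j(fS_kh)\right|
&\ls\|(S_jf)S_kh\|_p+2^{k-j}\|f\|_\fz\\
&\ls[S_jf]_{p,k}+2^{k-j}\|f\|_\fz .
\end{align*}
The last expression therefore bounds $\|S_k(fS_ju)\|_{p'}$. Multiplying by
$w_j/w_k$, summing over all $k$, and using \eqref{eq-w}, we obtain
$$
w_j\|fS_ju\|_Y\ls\|f\|_\fz+\sum_{k\ge j}\frac{w_j}{w_k}\|(S_kf)S_ju\|_{p'}
+\sum_{k<j}\frac{w_j}{w_k}[S_jf]_{p,k}.
$$
The first sum is $\ls\|f\|^{(p)}_{2,b}$ by Lemma \ref{lem-local}. Indeed, if
$p<\fz$, we apply that lemma to each term. If $p=\fz$, the sum equals
$\|vS_ju\|_1$ with $v:=\sum_{k\ge j}(w_j/w_k)|S_kf|$, and we apply the lemma once.
In the second sum, the term $k=j-1$ is $\ls\|f\|_\fz$, and the others add up to at
most $\|f\|^{(p)}_{3,b}$. This proves \eqref{eq-key}.

\textbf{Step 2.} Let $g\in X$ and $u\in\cs(\rn)$. In $L^{p'}(\rn)$ we have
$u=\sum_jS_ju_j$, where $u_j:=(S_{j-1}+S_j+S_{j+1})u$ satisfies
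$\|u_j\|_{p'}=O(2^{-j})$. Hence \eqref{eq-key} and \eqref{eq-w} show that
$\|fu\|_Y<\fz$. By Lemma \ref{lem-comm} for $S^N$,
$$
\int(S^Nf)(S^Ng)\,u=\int(S^Ng)\,S^N(fu)+O\left(2^{-N}\|S^Ng\|_p\right),
$$
where the constant in $O(\cdot)$ may depend on $f$ and $u$. The error tends to $0$
because $\|S^Ng\|_p\le\|g\|_X\sum_{k\le N}w_k^{-1}$. By \eqref{eq-S}, the integral
on the right equals
$$
\sum_{k,m\le N,\ |k-m|\le1}\int(S_kg)\,S_m(fu).
$$
This is a partial sum of an absolutely convergent series, since
$$
\sum_{|k-m|\le1}\|S_kg\|_p\|S_m(fu)\|_{p'}\ls\|g\|_X\|fu\|_Y .
$$
So $\langle(S^Nf)(S^Ng),u\rangle$ converges for every $u\in\cs(\rn)$. By the
Banach--Steinhaus theorem, $fg$ exists in $\cs'(\rn)$, and
$|\langle fg,u\rangle|\ls\|g\|_X\|fu\|_Y$. Replacing $u$ by $S_ju$ and using
\eqref{eq-key}, we get
$$
w_j\left|\langle S_j(fg),u\rangle\right|\ls A\|g\|_X\|u\|_{p'} .
$$
Taking the supremum over $\|u\|_{p'}\le1$ and over $j$ yields
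$\|fg\|_X\ls A\|g\|_X$.
\end{proof}

\subsection{Necessary Conditions}

In this subsection, $f\in M(X)$ and $L:=\|f\|_{M(X)}$. We use freely that
$\|f\|_\fz\ls L<\fz$, by Lemma \ref{lem-basic}.

\begin{proposition}\label{prop-high}
If $p=1$, then $\|f\|^{(1)}_{2,b}\ls L$. If $p\in(1,\fz]$, then
$\wz{\|f\|}^{(p)}_{2,b}\ls L$.
\end{proposition}

\begin{proof}
Fix $j$ and a function $u\in L^{p'}(\rn)$ with $S_ju=u$. Given
$h_0,\ldots,h_N\in\cs(\rn)$ with $\|h_k\|_p\le1$, let
$g:=\sum_{k=0}^Nw_k^{-1}S_kh_k$. Then $g\in\cs_{\rm c}(\rn)$, and $\|g\|_X\ls1$ by
\eqref{eq-S}. Consequently,
$$
\left|\sum_{k=0}^Nw_k^{-1}\int h_k\,S_k(fu)\right|=\left|\int fgu\right|
=\left|\int u\,S_j(fg)\right|\ls Lw_j^{-1}\|u\|_{p'} .
$$
Taking the supremum over each $h_k$ and letting $N\to\fz$, we find that
$w_j\|fu\|_Y\ls L\|u\|_{p'}$. Since $u=S_ju$, Lemma \ref{lem-comm} and
\eqref{eq-S} give
$$
\|uS_kf\|_{p'}\ls\|S_k(fu)\|_{p'}+2^{j-k}L\|u\|_{p'} .
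$$
Hence, by \eqref{eq-w},
\begin{equation}\label{eq-high}
\sum_{k=j}^\fz\frac{w_j}{w_k}\|uS_kf\|_{p'}\ls L\|u\|_{p'} .
\end{equation}
If $p=1$, take $u(x):=e^{i2^jx_1}$, which satisfies $S_ju=u$ and $|u|=1$. If $p>1$
and $P\in\cq_j$, take $u:=\Psi_{j,x_P}$, which satisfies $S_ju=u$, $|u|\ge1$ on
$P$, and $\|u\|_{p'}\sim|P|^{1/p'}$. In both cases, \eqref{eq-high} gives the
asserted bound.
\end{proof}

\begin{proposition}\label{prop-low}
If $p=\fz$, then $\|f\|^{(\fz)}_{3,b}\ls L$. If $p\in[1,\fz)$, then
$\wz{\|f\|}^{(p)}_{3,b}\ls L$.
\end{proposition}

\begin{proof}
Fix $j\ge2$. For points $y_k\in\rn$ and signs $\varepsilon_k\in\{-1,1\}$, let
$$
g:=\sum_{k=0}^{j-2}\varepsilon_k\,w_k^{-1}2^{kn/p}\,\Psi_{k,y_k}.
$$
By Lemma \ref{lem-psi}, $\|g\|_X=\|\Psi\|_p$. By \eqref{eq-w},
$\|\nabla g\|_p\ls\sum_{k\le j}2^kw_k^{-1}\ls2^jw_j^{-1}$. Thus Lemma
\ref{lem-comm} gives, uniformly in the points and the signs,
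\begin{equation}\label{eq-low}
w_j\|gS_jf\|_p\ls w_j\|S_j(fg)\|_p+\|f\|_\fz\ls L .
\end{equation}

\emph{Case 1: $p=\fz$.} Given $y\in\rn$, take $y_k=y$ and $\varepsilon_k=1$ for all
$k$. Then $|g(y)|\ge\sum_{k=0}^{j-2}w_k^{-1}$. Evaluating the continuous function
$gS_jf$ at $y$, we get $\sum_{k=0}^{j-2}(w_j/w_k)|S_jf(y)|\ls L$, as required.

\emph{Case 2: $p<\fz$.} Choose arbitrary cubes $P_k\in\cq_k$ for $0\le k\le j-2$,
and take $y_k=x_{P_k}$. Let $\mathbb E$ denote the average over all choices of
signs. Suppose that $x$ lies in at least one of the cubes, and let $m$ be the
largest index with $x\in P_m$. We average first over $\varepsilon_m$, using
$\frac12(|a+c|^p+|a-c|^p)\ge|c|^p$ for $a,c\in\mathbb C$ and
$|\Psi_{m,y_m}(x)|\ge1$. Together with \eqref{eq-w} for $t=p$, this gives
$$
\mathbb E|g(x)|^p\ \ge\ 2^{mn}w_m^{-p}\ \gtrsim\ \sum_{k=0}^m2^{kn}w_k^{-p}
\ \ge\ \sum_{k=0}^{j-2}w_k^{-p}\,\frac{\mathbf 1_{P_k}(x)}{|P_k|}.
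$$
For all other $x$, the last sum vanishes. Multiplying by $w_j^p|S_jf(x)|^p$,
integrating, and using \eqref{eq-low}, we conclude that
$$
\sum_{k=0}^{j-2}\left(\frac{w_j}{w_k}\right)^p\fint_{P_k}|S_jf|^p
\ls\mathbb E\left(w_j\|gS_jf\|_p\right)^p\ls L^p .
$$
It remains to take the supremum over each $P_k$, and then over $j$.
\end{proof}

\subsection{Proofs of Theorems \ref{thm-1}, \ref{thm-infty}, and \ref{thm-p}}

\begin{proof}
In all three theorems, the sufficiency and the upper bound for $\|f\|_{M(X)}$ are
Proposition \ref{prop-suff}. The necessity and the lower bound follow from Lemma
\ref{lem-basic} and Propositions \ref{prop-high} and \ref{prop-low}, combined with
\eqref{eq-end} when $p\in\{1,\fz\}$. Finally, \eqref{eq-explicit} holds because,
for $j\ge2$, the sum $\sum_{k=0}^{j-2}(1+k)^{-b}$ is comparable to $1$, to
$\ln(1+j)$, or to $(1+j)^{1-b}$ according as $b>1$, $b=1$, or $b<1$.
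\end{proof}

\begin{remark}
For $p\in\{1,\fz\}$, the weight was used only through \eqref{eq-w} with $t=1$,
except in the evaluation \eqref{eq-explicit}. The two characterizations, written
in terms of $w_j/w_k$, therefore hold for every positive sequence $\{w_k\}$ with
that property. An example is $w_k=2^{ks}(1+k)^b$ with $|s|<1$, which gives the
spaces $B^{s,b}_{1,\fz}(\rn)$ and $B^{s,b}_{\fz,\fz}(\rn)$. For $b=0$ and
$s\ne0$, compare \cite{Ne92,LSYY24}.
\end{remark}

\end{document}
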